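\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\noindent}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}}
\newtheorem{teor}{Theorem}[section]

\begin{document}

\title{A short proof of the optimal $L^p$-Riemannian\\ Gagliardo-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vspace{0.2cm}

\n {\bf Abstract}

Ceccon and Montenegro showed that, for $1<p\leq 2$ and a range of exponents $q$ and $r$, every compact Riemannian manifold supports the inequality
\[
\left( \int_M |u|^r dv_g \right)^{\frac{p}{r \theta}} \leq \left( A \int_M |\nabla_g u|^p dv_g + B \int_M |u|^p dv_g \right) \left( \int_M |u|^q dv_g \right)^{\frac{p(1 - \theta)}{\theta q}}
\]
with $A$ equal to the Euclidean best constant. We give an elementary proof for all $1\leq q<r$ and $p\leq r\leq p^*$. This covers their whole range, as well as the optimal Sobolev inequality for $1<p\le 2$. The proof compares an almost minimizer $u$ with finitely many products $fu$, where $f$ is built from the coordinates of an embedding of $M$. It uses no differential equation, regularity theory or blow-up analysis.

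\vspace{0.3cm} \hrule

\section{Introduction and the main result}

A central question in the theory of best constants is whether a sharp Euclidean inequality survives on a compact manifold with the same leading constant, at the price of a lower order term. The usual way to answer it is to study how solutions of a nonlinear elliptic equation concentrate; see \cite{DH}. The purpose of this note is to show that, for Gagliardo-Nirenberg inequalities with $1<p\leq 2$ and $r \geq p$, a direct comparison argument is enough.

Let $n\geq 2$ and $1<p\leq 2$. Put $p^*=\frac{np}{n-p}$ if $p<n$, and $p^*=\infty$ if $p=n=2$. Given real numbers $1\leq q<r\leq p^*$, define $\theta\in(0,1]$ by
\begin{equation}\label{theta}
\frac1r=\theta\left(\frac1p-\frac1n\right)+\frac{1-\theta}{q}\ .
\end{equation}
Thus $\theta=1$ exactly when $r=p^*$. By the classical theorem of Gagliardo and Nirenberg \cite{Ga,Ni}, there is a smallest finite constant $A(p,q,r)$ such that
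\begin{equation}\label{euc}
\left( \int_{\R^n} |v|^r dx \right)^{\frac{p}{r \theta}} \leq A(p,q,r) \left( \int_{\R^n} |\nabla v|^p dx \right) \left( \int_{\R^n} |v|^q dx \right)^{\frac{p(1 - \theta)}{\theta q}}
\end{equation}
for all $v\in C_0^\infty(\R^n)$, and hence for all compactly supported $v\in H^{1,p}(\R^n)$. Its value is known in some cases, such as the family of Del Pino and Dolbeault \cite{DPDo}, but it plays no role here.

Now let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n$ without boundary. The inequality
\begin{equation}\label{AB}
\left( \int_M |u|^r dv_g \right)^{\frac{p}{r \theta}} \leq \left( A \int_M |\nabla_g u|^p dv_g + B \int_M |u|^p dv_g \right) \left( \int_M |u|^q dv_g \right)^{\frac{p(1 - \theta)}{\theta q}}
\tag{$I_{p,q,r}(A,B)$}
\end{equation}
is called valid if it holds for every $u\in H^{1,p}(M)$. Since $q<p^*$, this space coincides with the space $D^{p,q}(M)$ used in \cite{CM}. The inequality is valid for some pair $(A,B)$: apply (\ref{euc}) in charts to the functions $\chi_ju$, where $(\chi_j)$ is a finite partition of unity, and add the resulting bounds for $\|\chi_ju\|_{L^r}$. The first best constant is
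\[
A_{opt}=\inf\{A\in\R:\ I_{p,q,r}(A,B)\ \mbox{is valid for some } B\in\R\},
\]
and the problem is to decide whether this infimum is attained.

In the Sobolev case $r=p^*$, this was proved by Hebey and Vaugon \cite{HV} for $p=2$, and by Aubin and Li \cite{AuLi} and Druet \cite{D2} for $1<p<2$. Humbert \cite{Hu} settled the $L^2$-Nash inequality, and Brouttelande \cite{Bro} a family of Gagliardo-Nirenberg inequalities with $p=2$. Ceccon and Montenegro \cite{CM} then treated $1<p\leq2$ in the two ranges
\begin{equation}\label{range}
p<r,\quad 1\leq q<r<p^* \qquad\mbox{and}\qquad p=r,\quad \max\{1,p^2/2\}\leq q<p\ .
\end{equation}
Further ranges and variants appear in \cite{CS,CM2,Ce,CD}. In particular, Ceccon and Dur\'an \cite{CD} cover all $1\le q<r\leq p<n$ when $p\le2$. For $p>2$, positive scalar curvature can prevent the optimal inequality from holding \cite{D1,CM}.

We prove the following statement, which contains both ranges in (\ref{range}).

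\begin{teor}\label{main}
Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\geq2$. Suppose that $1<p\leq2$, $1\leq q<r<\infty$ and $p\leq r\leq p^*$. Then $A_{opt}=A(p,q,r)$, and $I_{p,q,r}(A_{opt},B)$ is valid for some $B\in\R$.
\end{teor}

The contribution of this note is the proof. The arguments of \cite{CM} and \cite{CD} produce a minimizer, derive its Euler-Lagrange equation, and use regularity theory, a concentration analysis and Moser iteration to reach a pointwise decay estimate. That estimate serves to bound the second moments that arise when (\ref{euc}) is applied in normal coordinates. We bound these moments directly. Let $u$ be an almost minimizer, and let $t$ be a coordinate function of an embedding of $M$, shifted to have mean zero for $|u|^rdv_g$. Compare $u$ with the two functions $(1\pm t)^{1/k}u$. If $\max\{p,q\}<k<r$, then $(1\pm t)^{r/k}$ is strictly convex in $t$, while $(1\pm t)^{p/k}$ and $(1\pm t)^{q/k}$ are strictly concave. The linear terms cancel between the two signs, and the quadratic terms, which are the required moments, all have the favorable sign. The borderline case $p=r$ takes two more test functions.

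Several ingredients come from earlier work. The functional $J_\alpha$ below and the final passage to normal coordinates follow \cite{HV,D2,Bro,CM}. Testing a minimality property with centered coordinate functions is an idea of Hersch \cite{He}, which Frank and Lieb \cite{FL} used in a second variation to find sharp constants on the sphere. The cancellation of gradient cross terms is the one behind the IMS localization formula \cite[Section 3.1]{CFKS}. Recently, Frank, Jin, Wang and Xiong \cite{FJWX} bounded second moments by a Sobolev deficit plus an $L^p$ term on the round sphere, also using the elementary inequality (\ref{vec}) below. Their bound rests on stereographic projection and the Figalli-Zhang stability theorem. Ours needs no symmetry of $M$ and no information on Euclidean extremals. Apart from basic facts about Sobolev spaces, we use only (\ref{euc}), the existence of a smooth embedding $M\to\R^N$, and the expansion $g_{ij}=\delta_{ij}+O(|x|^2)$ in normal coordinates.

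\section{Proof of Theorem \ref{main}}

Write $\kappa=\frac{p}{r\theta}$ and $s=\frac{p(1-\theta)}{\theta q}\geq0$. For $\alpha\geq1$ and $u\in H^{1,p}(M)\setminus\{0\}$, let
\[
E(u)=\int_M\left(|\nabla_gu|^p+\alpha|u|^p\right)dv_g,\qquad
J_\alpha(u)=\frac{E(u)\left(\int_M|u|^qdv_g\right)^s}{\left(\int_M|u|^rdv_g\right)^{\kappa}},\qquad
\nu_\alpha=\inf J_\alpha\ .
\]
We have $\nu_\alpha>0$, because \ref{AB} is valid for some $A$ and $B$. Our goal is to show that
\begin{equation}\label{goal}
A(p,q,r)\,\nu_\alpha\geq1\quad\mbox{for $\alpha$ large.}
\end{equation}

Let $0<\delta\leq1/\alpha$, and choose $u$ with
\begin{equation}\label{almost}
J_\alpha(u)\leq e^\delta\nu_\alpha\ .
\end{equation}
Replacing $u$ by $|u|$, we may take $u\geq0$. We attach three probability measures to $u$, written as averages of a bounded function $\phi$:
\[
\mu_1(\phi)=\frac{\int_M\phi\,(|\nabla_gu|^p+\alpha u^p)\,dv_g}{E(u)},\qquad
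\mu_2(\phi)=\frac{\int_M\phi\,u^q\,dv_g}{\int_Mu^q\,dv_g},\qquad
\mu_3(\phi)=\frac{\int_M\phi\,u^r\,dv_g}{\int_Mu^r\,dv_g}\ .
\]
We also set
\[
\lambda=\frac{1}{E(u)}\int_Mu^p\,dv_g,\qquad \omega=\lambda+\delta,
\]
so that $\omega\leq2/\alpha$. Finally, for Lipschitz $\phi$, let
\[
L(\phi)=\frac1{E(u)}\int_Mu\,|\nabla_gu|^{p-2}\langle\nabla_gu,\nabla_g\phi\rangle\,dv_g,
\]
with the convention $|a|^{p-2}a=0$ for $a=0$. The functional $L$ is linear and vanishes on constants.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $(M,g)$, $p$, $q$ and $r$, and never on $\alpha$, $\delta$ or $u$. Two steps precede the conclusion.

\bigskip

\n {\bf First step:} The following estimates hold.

\medskip

\n (a) For every Lipschitz function $f\geq0$ on $M$,
\begin{equation}\label{comp}
\mu_3(f^r)^\kappa\leq e^\delta\Big(\mu_1(f^p)+L(f^p)+6\lambda\|\nabla_gf\|_{L^\infty}^p\Big)\,\mu_2(f^q)^s\ .
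\end{equation}
If $f>0$, then also
\begin{equation}\label{log}
\kappa\log\mu_3(f^r)\leq\delta+\mu_1(f^p-1)+s\,\mu_2(f^q-1)+L(f^p)+6\lambda\|\nabla_gf\|_{L^\infty}^p\ .
\end{equation}

\n (b) Let $\phi$ be Lipschitz with $|\nabla_g\phi|\leq Kh$, where $K$ is a constant and $h$ is a function with $0\leq h\leq1$. Then, for every $\varepsilon>0$,
\[
|L(\phi)|\leq\varepsilon\,\mu_1(h^2)+C_{K,\varepsilon}\,\lambda,
\]
where $C_{K,\varepsilon}$ depends only on $K$, $\varepsilon$ and $p$.

\bigskip

\n {\bf Proof of (a):} For $1<p\leq2$, any two vectors $a$ and $b$ satisfy
\begin{equation}\label{vec}
|a+b|^p\leq|a|^p+p|a|^{p-2}\langle a,b\rangle+6|b|^p\ .
\end{equation}
Indeed, if $|b|<|a|$, the concavity of $x\mapsto x^{p/2}$ gives
\[
|a+b|^p\leq|a|^p+\frac p2|a|^{p-2}\left(2\langle a,b\rangle+|b|^2\right),
\]
and $|a|^{p-2}|b|^2\leq|b|^p$. If $|a|\leq|b|$, then $|a+b|^p\leq4|b|^p$ and $p|a|^{p-1}|b|\leq2|b|^p$.

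Apply (\ref{vec}) with $a=f\nabla_gu$ and $b=u\nabla_gf$, and integrate. Since $pf^{p-1}\nabla_gf=\nabla_g(f^p)$, this gives
\[
\frac{E(fu)}{E(u)}\leq\mu_1(f^p)+L(f^p)+6\lambda\|\nabla_gf\|_{L^\infty}^p\ .
\]
If $fu=0$, the left side of (\ref{comp}) vanishes and the right side is nonnegative. Otherwise (\ref{almost}) yields $J_\alpha(u)\leq e^\delta J_\alpha(fu)$, that is,
\[
\mu_3(f^r)^\kappa\leq e^\delta\,\frac{E(fu)}{E(u)}\,\mu_2(f^q)^s\ .
\]
This proves (\ref{comp}). To get (\ref{log}), take logarithms and use $\log x\leq x-1$ on the right side. \bl

\bigskip

\n {\bf Proof of (b):} By Young's inequality,
\[
Kh\,|\nabla_gu|^{p-1}u\leq\varepsilon\,h^{\frac p{p-1}}|\nabla_gu|^p+C_{K,\varepsilon}\,u^p\ .
\]
Moreover $h^{\frac p{p-1}}\leq h^2$, because $p\leq2$. Integrate and divide by $E(u)$. \bl

\bigskip

\n {\bf Second step:} There is a point $y\in M$ such that the function $d=\min\{d_g(\cdot,y),1\}$ satisfies
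\begin{equation}\label{moment}
\mu_1(d^2)+s\,\mu_2(d^2)+\mu_3(d^2)\leq C\omega\ .
\end{equation}

\n {\bf Proof of the second step:} Fix once and for all a smooth embedding $F:M\to\R^N$ whose image has diameter at most $\frac12$. Put
\[
\xi=F-\mu_3(F),\qquad\rho=|\xi|,\qquad X=\mu_1(\rho^2),\qquad Y=\mu_2(\rho^2),\qquad Z=\mu_3(\rho^2)\ .
\]
Then $\rho\leq\frac12$ and $|\nabla_g\rho|\leq C$. Each component $t$ of $\xi$ satisfies
\[
|t|\leq\tfrac12,\qquad|\nabla_gt|\leq C,\qquad\mu_3(t)=0\ .
\]
Let $y$ be a minimum point of $\rho$. Since $F$ is an embedding of a compact manifold,
\[
d(x)\leq C|F(x)-F(y)|\leq C\big(\rho(x)+\rho(y)\big)\leq 2C\rho(x)\ .
\]
It therefore suffices to prove that $X+sY+Z\leq C\omega$.

\medskip

\n {\it The case $p<r$.} Fix $k$ with $\max\{p,q\}<k<r$. For a component $t$ of $\xi$, let
\[
f_\pm=(1\pm t)^{1/k}\ .
\]
These functions are positive, and $|\nabla_gf_\pm|\leq C$. Taylor's formula on $[-\frac12,\frac12]$ gives
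\begin{equation}\label{taylor}
f_\pm^r\geq1\pm\frac rk\,t+c\,t^2,\qquad
f_\pm^p\leq1\pm\frac pk\,t-c\,t^2,\qquad
f_\pm^q\leq1\pm\frac qk\,t-c\,t^2\ .
\end{equation}
As $\mu_3(t)=0$ and $\mu_3(t^2)\le\frac14$, the first of these shows that $\kappa\log\mu_3(f_\pm^r)\geq c\,\mu_3(t^2)$. Now add the inequalities (\ref{log}) for $f_+$ and $f_-$. The terms linear in $t$ cancel, and we are left with
\begin{equation}\label{sum}
c\,\Big(\mu_1(t^2)+s\,\mu_2(t^2)+\mu_3(t^2)\Big)\leq C\omega+L(f_+^p+f_-^p)\ .
\end{equation}
By the mean value theorem,
\[
|\nabla_g(f_+^p+f_-^p)|=\frac pk\left|(1+t)^{\frac pk-1}-(1-t)^{\frac pk-1}\right||\nabla_gt|\leq C|t|\ .
\]
So part (b) of the first step, with $h=|t|$ and $\varepsilon=c/2$, bounds the last term of (\ref{sum}) by $\frac c2\mu_1(t^2)+C\lambda$. We absorb $\frac c2\mu_1(t^2)$ into the left side and sum over the $N$ components of $\xi$. The result is $X+sY+Z\leq C\omega$.

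\medskip

\n {\it The case $p=r$.} Here $q<p$, $\theta<1$, $s>0$ and $\kappa=1/\theta$. Use the same functions $f_\pm$, now with $k=p$. Then $\mu_3(f_\pm^r)=1$ and $f_+^p+f_-^p=2$, and the third inequality in (\ref{taylor}) still holds. Adding (\ref{log}) for the two signs gives $\mu_2(t^2)\leq C\omega$. Hence
\begin{equation}\label{Y}
Y\leq C\omega\ .
\end{equation}

Since $|\nabla_g(\rho^2)|\leq C\rho$, part (b) of the first step gives $|L(\rho^2)|\leq\frac12X+C\lambda$. Taking $f=(1-\rho^2)^{1/p}\leq1$ in (\ref{log}), we find
\[
\kappa\log(1-Z)\leq\delta-X+\tfrac12X+C\lambda\ .
\]
As $Z\leq\frac14$, we have $\log(1-Z)\geq-2Z$, and therefore
\begin{equation}\label{X}
X\leq C(Z+\omega)\ .
\end{equation}

Last, take $f=\rho^{2/p}$ in (\ref{comp}). This function is Lipschitz with $|\nabla_gf|\leq C$, because $p\leq2$. Jensen's inequality gives $\mu_2(f^q)\leq Y^{q/p}$, so
\[
Z^{\frac1\theta}\leq C(X+\lambda)\,Y^{\frac{1-\theta}\theta}\ .
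\]
Together with (\ref{Y}) and (\ref{X}), this yields $Z\leq C(Z+\omega)^\theta\omega^{1-\theta}$. If $Z>\omega$, it follows that $Z^{1-\theta}\leq C\omega^{1-\theta}$. So $Z\leq C\omega$ in any case, and then $X\leq C\omega$ by (\ref{X}). \bl

\bigskip

\n {\bf Final conclusions:} Fix $0<\ell<\frac12$ with $2\ell$ less than the injectivity radius of $M$. Let $y$ and $d$ be given by the second step. Choose $\eta\in C_0^\infty(B(y,2\ell))$ with $0\leq\eta\leq1$, $|\nabla_g\eta|\leq C$ and $\eta=1$ on $B(y,\ell)$. Let $v$ be the function $\eta u$ read in normal coordinates at $y$ and extended by zero to $\R^n$. Then
\begin{align*}
\int_{\R^n}v^r\,dx&\geq\int_M(1-Cd^2)\,u^r\,dv_g,\\
\int_{\R^n}v^q\,dx&\leq\int_M(1+Cd^2)\,u^q\,dv_g,\\
\int_{\R^n}|\nabla v|^p\,dx&\leq\int_M(1+Cd^2)\,|\nabla_gu|^p\,dv_g+C\int_Mu^p\,dv_g\ .
\end{align*}
Each of these follows from a pointwise comparison of the integrands. On $B(y,\ell)$ we have $\eta=1$ and $g_{ij}=\delta_{ij}+O(d^2)$, uniformly in $y$. Outside $B(y,\ell)$ we have $d\geq\ell$. There $1-Cd^2\leq0$ for $C$ large, and the crude bounds
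\[
v^q\,dx\leq Cu^q\,dv_g,\qquad |\nabla v|^p\,dx\leq C\left(|\nabla_gu|^p+u^p\right)dv_g
\]
on the annulus $B(y,2\ell)\setminus B(y,\ell)$ are sufficient.

Now insert (\ref{moment}) and the identity $\int_M|\nabla_gu|^pdv_g=(1-\alpha\lambda)E(u)$. Since $\omega\leq2/\alpha$, there is $\alpha_0$, depending only on $(M,g)$, $p$, $q$ and $r$, such that for $\alpha\geq\alpha_0$,
\begin{align*}
\int_{\R^n}v^r\,dx&\geq(1-C\omega)\int_Mu^r\,dv_g\geq e^{-2C\omega}\int_Mu^r\,dv_g,\\
\left(\int_{\R^n}v^q\,dx\right)^s&\leq e^{C\omega}\left(\int_Mu^q\,dv_g\right)^s,\\
\int_{\R^n}|\nabla v|^p\,dx&\leq(1-\alpha\lambda+C\omega)\,E(u)\leq e^{-\alpha\lambda+C\omega}E(u)\ .
\end{align*}
Apply (\ref{euc}) to $v$, and then use (\ref{almost}). For a constant $C_1$ independent of $\alpha$, $\delta$ and $u$, we obtain
\[
1\leq A(p,q,r)\,J_\alpha(u)\,e^{-\alpha\lambda+C_1\omega}\leq A(p,q,r)\,\nu_\alpha\,e^{(C_1-\alpha)\lambda+(C_1+1)\delta}\ .
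\]
Fix any $\alpha\geq\max\{1,\alpha_0,C_1\}$. Then $1\leq A(p,q,r)\,\nu_\alpha\,e^{(C_1+1)\delta}$ for every $\delta\in(0,1/\alpha]$, and (\ref{goal}) follows on letting $\delta\to0$. By the definition of $\nu_\alpha$, this means that \ref{AB} is valid with $A=A(p,q,r)$ and $B=\alpha A(p,q,r)$.

It remains to check that no smaller $A$ is admissible. Suppose that \ref{AB} is valid. Given $\varphi\in C_0^\infty(\R^n)$, test it with $\varphi(x/\varepsilon)$ in a fixed normal chart. By (\ref{theta}), we have $n\kappa=n-p+ns$. After division by $\varepsilon^{n\kappa}$, the term containing $B$ is $O(\varepsilon^p)$, and the limit $\varepsilon\to0$ gives (\ref{euc}) for $\varphi$ with the constant $A$. Hence $A\geq A(p,q,r)$. So $A_{opt}=A(p,q,r)$, and Theorem \ref{main} is proved. \bl

\end{document}
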